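\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\la}{\lambda}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Seq}{Seq}
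\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}

\title[Folded KLR algebras without crystals]{Folded KLR algebras without crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of McNamara's categorification theorems for KLR algebras with a diagram automorphism. The only facts about KLR algebras that we import are the basis theorem and the structure of the nilHecke algebra.
\end{abstract}

\maketitle

\section{Introduction}

Folding by a diagram automorphism produces quantum groups of nonsymmetric type from symmetric ones. Lusztig carried this out for perverse sheaves in \cite[Chapter 12]{L}, and McNamara \cite{Mc} did so for the KLR algebras of \cite{KL1,KL2,R}. The main results of \cite{Mc}, Theorems 6.1 and 6.2 there, identify the resulting Grothendieck groups with Lusztig's algebra $\f$ for the folded Cartan datum and with its dual. They are Theorems \ref{projiso} and \ref{simiso} below. This paper gives them a short proof in their original generality.

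A free algebra maps onto the Grothendieck group of projectives, and the difficulty is to show that this map factors through $\f$. When there is no automorphism, Khovanov and Lauda do this by categorifying the Serre relations and applying the quantum Gabber--Kac theorem. McNamara does it by counting. He identifies a set of simple objects with the crystal $B(\infty)$, using $R$-matrices \cite{KKKO}, semicuspidal decompositions \cite{TW}, results of Lauda and Vazirani \cite{LV} and the criterion of Kashiwara and Saito \cite{KS}. He then compares with the dimension formula \cite[Theorem 33.1.3]{L}. More recently, Wu \cite{W} has treated the KLR algebras that arise as extension algebras over $\overline{\Q}_l$ by comparison with Lusztig's geometric construction. Ma, Shoji and Zhou \cite{MSZ} take McNamara's theorems as input and address the separate question of whether the coefficient ring $A$ in them is $\Z$. That question plays no role here.

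Our proof needs no crystals, $R$-matrices, Mackey filtration, Serre relations or dimension formula. We show directly that the bilinear form on the Grothendieck group is nondegenerate. An element of least weight $\nu$ in its radical would be primitive. Applying the antipode twice then gives $\nu\cdot\nu>0$. On the other hand, a crude vanishing statement for modules (Lemma \ref{long}) forces $\nu\cdot j\leq 0$ for every simple root $j$, so that $\nu\cdot\nu\leq 0$.

Several ingredients have known models. Proposition \ref{shuffle} is the shuffle lemma of \cite{KL1} with traces in place of dimensions, and its non-invariant terms cancel as in \cite[Chapter 12]{L} and \cite[\S 4]{Mc}. Lemma \ref{top} is the argument of Grojnowski and Kleshchev \cite{G,Kl1}, used in \cite[\S 3.2]{KL1} and \cite[\S 8]{Mc}, and the descending induction after it goes back to Lusztig. The use of divided differences in Lemma \ref{long} is borrowed from \cite[\S 4]{KK}. Playing the two inequalities for $\nu\cdot\nu$ against each other is the idea of Gabber and Kac \cite{GK}. The two computations by which we obtain them are familiar in the theory of Nichols algebras, see \cite{F} and \cite{Ro}. We prove all of these statements in the form in which we need them.

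\section{KLR Algebras}

Let $(I,\cdot)$ be a Cartan datum, so that $i\cdot i\in 2\Z_{>0}$ and $c_{ii'}=2\,i\cdot i'/i\cdot i\in\Z_{\leq 0}$ for $i\neq i'$. Fix an automorphism $a$ of finite order $n$ such that distinct elements of an orbit are orthogonal. Let $J$ be the set of orbits. Identifying an orbit with the sum of its elements makes $J$ a Cartan datum, and makes $\N J$ the set of $a$-invariants in $\N I$.

Fix an algebraically closed field $k$ in which $n\neq 0$, and polynomials
\[
Q_{ii'}(u,v)=Q_{i'i}(v,u)=Q_{a(i)a(i')}(u,v)\in k[u,v]
\]
with $Q_{ii}=0$. For $i\neq i'$ we require that $Q_{ii'}$ is homogeneous of degree $-2\,i\cdot i'$ when $u$ and $v$ have degrees $i\cdot i$ and $i'\cdot i'$, and that its coefficient of $u^{-c_{ii'}}$ is nonzero.

For $\nu\in\N I$ of height $|\nu|$, let $\Seq(\nu)$ be the set of words $\ii=(i_1,\ldots,i_{|\nu|})$ whose letters sum to $\nu$. The KLR algebra $R(\nu)$ is generated by orthogonal idempotents $e_\ii$ for $\ii\in\Seq(\nu)$, which sum to $1$, dots $y_1,\ldots,y_{|\nu|}$ and crossings $\tau_1,\ldots,\tau_{|\nu|-1}$. The dots commute with each other and with the $e_\ii$. The other relations are $\tau_pe_\ii=e_{s_p\ii}\tau_p$, $\tau_p\tau_l=\tau_l\tau_p$ for $|p-l|>1$, and
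\begin{align*}
\tau_p^2e_\ii&=Q_{i_pi_{p+1}}(y_p,y_{p+1})e_\ii,\\
(\tau_pg-s_p(g)\tau_p)e_\ii&=\delta_{i_p,i_{p+1}}\partial_p(g)e_\ii,\\
(\tau_{p+1}\tau_p\tau_{p+1}-\tau_p\tau_{p+1}\tau_p)e_\ii&=\delta_{i_p,i_{p+2}}\frac{Q_{i_pi_{p+1}}(y_p,y_{p+1})-Q_{i_pi_{p+1}}(y_{p+2},y_{p+1})}{y_p-y_{p+2}}e_\ii.
\end{align*}
Here $g$ is any polynomial in the dots and $\partial_p(g)=(g-s_pg)/(y_{p+1}-y_p)$. The grading is $\deg y_pe_\ii=i_p\cdot i_p$ and $\deg\tau_pe_\ii=-i_p\cdot i_{p+1}$. All modules are graded, and $(qM)_d=M_{d-1}$. We call $\ii$ a \emph{word of} $M$ if $e_\ii M\neq 0$.

Let $\psi$ be the antiautomorphism fixing the generators. For $\nu\in\N J$, let $a$ act on $R(\nu)$ by sending $e_\ii$ to $e_{a\ii}$ and fixing the $y_p$ and $\tau_p$.

Call a crossing \emph{neutral} if its two labels are distinct elements of one orbit. The corresponding $Q_{ii'}$ is a nonzero constant. Dividing the neutral crossings by square roots of these constants, with equal roots for equal constants, we may assume that the constants are $1$. This normalisation is implicit in \cite[\S 7]{Mc}. A neutral crossing then has degree zero, squares to one and lets dots pass. Moreover, \emph{the braid relation has no error term if one of its three crossings is neutral}, since then either $i_p\neq i_{p+2}$ or $Q_{i_pi_{p+1}}$ is constant.

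We import two facts. The first is the basis theorem \cite[Theorem 2.5]{KL1}, \cite[Theorem 3.7]{R}. If $\tau_w$ is the product of crossings along a chosen reduced word for $w\in S_{|\nu|}$, then the elements $\tau_wy_1^{b_1}\cdots y_{|\nu|}^{b_{|\nu|}}e_\ii$ form a basis of $R(\nu)$. Let $e_{\la,\mu}$ be the identity of $R(\la)\otimes R(\mu)\subset R(\la+\mu)$. It follows, as in \cite[Proposition 2.16]{KL1}, that
\begin{equation}\label{free}
R(\la+\mu)e_{\la,\mu}=\bigoplus_U\tau_U\,(R(\la)\otimes R(\mu)),
\end{equation}
each summand being a copy of $R(\la)\otimes R(\mu)$. The sum is over sets $U$ of $|\la|$ positions, and $\tau_U$ is the diagram of the shuffle that carries the first $|\la|$ strands to $U$. No three strands of a shuffle cross pairwise, so $\tau_U$ does not depend on a reduced word.

The second fact is that the nilHecke algebra $R(mi)$ is a matrix algebra of size $m!$ over the symmetric polynomials in the dots \cite[\S 2.2]{KL1}. Let $j$ be an orbit of size $t$. Neutral crossings make all the idempotents $e_\ii$ of $R(mj)$ equivalent. If equal letters of $\ii$ are adjacent, then $e_\ii R(mj)e_\ii=\bigotimes_{i\in j}R(mi)$. Hence $R(mj)$ has only one simple module up to shift, and its dimension is $(mt)!$.

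\section{Grothendieck Groups and Duality}

In this section $R$ is $R(\nu)$ or $R(\la)\otimes R(\mu)$, with $\nu,\la,\mu\in\N J$. Let $\cC$ be the category of graded $R\#\Z/n$-modules. An \emph{object} is thus an $R$-module $M$ with a linear map $\sigma$ of degree zero such that $\sigma(xz)=a(x)\sigma(z)$ for $x\in R$, $z\in M$, and $\sigma^n=1$. Let $\cP$ and $\cL$ be the subcategories of finitely generated projective objects and of finite dimensional objects. We add the subscript $\nu$ or $\la\sqcup\mu$ to indicate $R$.

By Maschke's argument, an object is projective if and only if its underlying module is. The algebras here are bounded below with finite dimensional graded pieces. So their simple modules are finite dimensional, are finite in number up to shift, and have projective covers, of which every finitely generated projective is a direct sum \cite[\S 2]{Kl2}.

Let $\zeta\in\mathbb{C}$ be a primitive $n$-th root of unity, and fix a homomorphism $\Z[\zeta]\to k$. Put $\Lambda=\Z[\zeta,q,q\inv]$, with bar involution inverting both $\zeta$ and $q$. Write $\zeta M$ for $(M,\zeta\sigma)$, and call the objects $q^d\zeta^sM$ the \emph{twists} of $M$. An object is \emph{traceless} if it is a direct sum of $t\geq2$ submodules that $\sigma$ permutes cyclically. The $\Lambda$-modules $K(\cP)$ and $K(\cL)$ are generated by the classes of objects, subject to additivity on short exact sequences, $[q^d\zeta^sM]=q^d\zeta^s[M]$, and $[M]=0$ for traceless $M$.

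For a degree zero operator $T$ with $T^n=1$ on a graded vector space $V$, put
\[
\tr(T,V)=\sum_{d\in\Z}\sum_{s\in\Z/n}\dim\ker(T-\zeta^s\mid V_d)\,\zeta^sq^d .
\]
This is additive and multiplicative. It vanishes if $T$ cyclically permutes $t\geq 2$ summands of $V$, because $T$ is then conjugate to $\zeta^{n/t}T$. Let $M^\psi$ be $M$ made into a right module by $\psi$. The symmetric expression
\[
(M,N)=\tr(\sigma\otimes\sigma,\,M^\psi\otimes_RN)
\]
defines bilinear pairings $K(\cP)\times K(\cP)\to\Z[\zeta]((q))$ and $K(\cP)\times K(\cL)\to\Lambda$.

The dual of $P\in\cP$ is $\D P=\Hom_R(P,R)$, with $(x\phi)(z)=\phi(z)\psi(x)$ and $\sigma\phi=a\phi\sigma\inv$. The dual of $M\in\cL$ is $\D M=\Hom_k(M,k)$, with $(x\phi)(z)=\phi(\psi(x)z)$ and $\sigma\phi=\phi\sigma\inv$. These induce bar-semilinear involutions of the Grothendieck groups. The natural isomorphisms $(\D P)^\psi\otimes_RM\cong\Hom_R(P,M)\cong(P^\psi\otimes_R\D M)^*$ give
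\begin{equation}\label{hom}
(\D P,M)=\tr(\sigma,\Hom_R(P,M))=\overline{(P,\D M)}.
\end{equation}

Call an object \emph{stable simple} if its underlying module is simple. Write $P_L$ for the projective cover of $L$ in $\cC$. The next lemma is standard Clifford theory.

\begin{lemma}\label{clifford}
Let $L$ run over representatives of the stable simple objects up to twist. Then the $[L]$ are a basis of $K(\cL)$, the $[P_L]$ are a basis of $K(\cP)$, and $(P_L,\D L')=\delta_{L,L'}$. Also $\D P_L\cong P_{\D L}$.
\end{lemma}

\begin{proof}
By Schur's Lemma, a simple module that is isomorphic to its pullback along $a$ carries exactly $n$ choices of $\sigma$. These differ by powers of $\zeta$ and give nonisomorphic objects.

A simple object $S$ is semisimple as a module, and $\sigma$ permutes its $t$ isotypic components transitively. If $t=1$, choose a stable simple $L$ of that isotype. An eigenvector of $\sigma$ in $\Hom_R(L,S)_0$ shows that $S$ is a twist of $L$. If $t\geq2$, then $S$ is traceless, and is induced from a simple $R\#\langle a^t\rangle$-module $S_0$. Inducing the projective cover of $S_0$ gives a traceless object, which is $P_S$ by Frobenius reciprocity. So both families span.

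The $\zeta^s$-eigenspace of $\Hom_R(P,M)_d$ is the space of morphisms $q^d\zeta^sP\to M$. Hence \eqref{hom} gives $(P_L,\D L')=(\D P_L,L')=\delta_{L,L'}$, and both families are linearly independent. Finally, $\D P_L$ and $P_{\D L}$ are indecomposable and pair in the same way with each $L'$. They therefore have the same nonzero class and are isomorphic.
\end{proof}

The simple $R(\la)\otimes R(\mu)$-modules are the outer tensor products of simple modules. So the stable simple objects of $\cC_{\la\sqcup\mu}$ are the $L\boxtimes L'$ with $L$ and $L'$ stable simple, and their covers are $P_L\boxtimes P_{L'}$. Thus $K(\cP_{\la\sqcup\mu})=K(\cP_\la)\otimes_\Lambda K(\cP_\mu)$ and likewise for $\cL$, compatibly with the pairings.

\section{Induction and Restriction}

For $\la,\mu\in\N J$, put $R=R(\la+\mu)$, $R'=R(\la)\otimes R(\mu)$ and $e=e_{\la,\mu}$. Define $\Res_{\la,\mu}M=eM$ and $\Ind_{\la,\mu}Y=Re\otimes_{R'}Y$, where $\sigma$ acts on the latter as $a\otimes\sigma$. Write $M\circ N=\Ind(M\boxtimes N)$.

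By \eqref{free}, both functors are exact and preserve $\cP$ and $\cL$. They also preserve traceless objects. So they define products and coproducts on $\bigoplus_\nu K(\cP_\nu)$ and $\bigoplus_\nu K(\cL_\nu)$, which from now on we denote by $K(\cP)$ and $K(\cL)$. Different weights are declared to be orthogonal.

Since $a$ and $\psi$ fix $e$, associativity of the tensor product gives
\begin{equation}\label{adjoint}
(\Ind Y,M)=(Y,\Res M)
\end{equation}
whenever $Y$ or $M$ is projective. For the same reason $\Res$ commutes with $\D$ on $\cL$. For projective $Y$ we have $\Hom_R(\Ind Y,R)\cong\Hom_{R'}(Y,R')\otimes_{R'}eR$, so $\Ind$ commutes with $\D$ on $\cP$. Thus $\D$ is a ring automorphism of $K(\cP)$.

\section{The Categorification Theorems}

Let ${}'\f$ be the free $\Q(q)$-algebra on $\{\theta_j\}_{j\in J}$, graded by $\N J$. Multiply in ${}'\f\otimes{}'\f$ by
\begin{equation}\label{twist}
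(x_1\otimes z_1)(x_2\otimes z_2)=q^{-\wt(z_1)\cdot\wt(x_2)}x_1x_2\otimes z_1z_2,
\end{equation}
and let $r$ be the algebra homomorphism with $r(\theta_j)=\theta_j\otimes1+1\otimes\theta_j$. There is a unique symmetric bilinear form on ${}'\f$, with different weights orthogonal, such that
\begin{equation}\label{form}
\langle1,1\rangle=1,\qquad\langle\theta_j,\theta_j\rangle=(1-q^{j\cdot j})\inv,\qquad\langle x,zz'\rangle=\langle r(x),z\otimes z'\rangle.
\end{equation}
Lusztig's algebra $\f_{\Q(q)}$ is by definition the quotient of ${}'\f$ by the radical of this form \cite[Chapter 1]{L}. Put $q_j=q^{j\cdot j/2}$. The integral form $\f$ is the $\Z[q,q\inv]$-subalgebra generated by the divided powers $\theta_j^{(m)}=\theta_j^m/[m]_{q_j}!$. It inherits $r$, and has a bar involution fixing each $\theta_j$.

The graded dual $\f^*$ of $\f$ carries the transposed product and coproduct, and the involution $\bar\phi(x)=\overline{\phi(\bar x)}$. Define $\theta_j^*\in\f^*_j$ by $\theta_j^*(\theta_j)=1$.

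\begin{remark}
The exponent in \eqref{twist} is printed with the opposite sign in \cite{Mc}. The sign above is the one forced by the grading of $R(\nu)$. It agrees with \cite{MSZ}, and with \cite{L} for $v=q\inv$.
\end{remark}

For $j\in J$, the object $L(j)$ has basis $\{[\ii]\}_{\ii\in\Seq(j)}$ in degree zero. The $e_\ii$ act as the coordinate projections, the dots act by zero, $\tau_p[\ii]=[s_p\ii]$ and $\sigma[\ii]=[a\ii]$. It is visibly self-dual. The object
\[
L(j^m)=q_j^{\binom m2}L(j)^{\circ m}
\]
has dimension $(mt)!$, where $t$ is the size of $j$. So it is stable simple, and up to twist it is the only such object of $\cC_{mj}$. Let $P_j^{(m)}$ be its projective cover, and write $P_j=P_j^{(1)}$.

We shall see in Section \ref{simples} that the nonzero classes of self-dual indecomposable projectives form, up to sign, a basis of $K(\cP)$. Let $A$ be the least subring of $\Z[\zeta]$ for which $A[q,q\inv]$ contains the multiplicative structure constants of this basis. Let $\kk\subset K(\cP)$ be the span of this basis over $A[q,q\inv]$, and let $\kk^*\subset K(\cL)$ be the corresponding span of the self-dual simple objects. As $\D$ is a semilinear ring automorphism fixing the basis, $A$ is stable under complex conjugation. We extend the bar involutions to $\f\otimes A$ and $\f^*\otimes A$ by conjugation on $A$.

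\begin{theorem}[{\cite[Theorem 6.1]{Mc}}]\label{projiso}
Exactly one isomorphism of graded $A[q,q\inv]$-modules $\gamma\colon\f\otimes A\to\kk$ has the following properties.
\begin{enumerate}
\item It sends each $\theta_j^{(m)}$ to $[P_j^{(m)}]$.
\item It carries the product to the product given by $\Ind$.
\item It carries $r$ to the coproduct given by $\Res$.
\item It carries the bar involution to $\D$.
\item It carries $\langle\cdot,\cdot\rangle$ to $(\cdot,\cdot)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 6.2]{Mc}}]\label{simiso}
Exactly one isomorphism of graded $A[q,q\inv]$-modules $\gamma^*\colon\kk^*\to\f^*\otimes A$ has the following properties.
\begin{enumerate}
\item It sends each $[L(j)]$ to $\theta_j^*$.
\item It carries the product given by $\Ind$ to the product.
\item It carries the coproduct given by $\Res$ to the coproduct.
\item It carries $\D$ to the bar involution.
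\item It is the transpose of $\gamma$, that is, $\gamma^*(z)(x)=(\gamma(x),z)$.
\end{enumerate}
\end{theorem}

The proofs are completed in Section \ref{sec:proof}. Until then we work over $\F=\Q(\zeta)(q)$. Put $K=K(\cP)\otimes_\Lambda\F$, and let
\[
\chi\colon{}'\f_\F\to K,\qquad\theta_j\mapsto[P_j],
\]
be the resulting algebra homomorphism. Since $P_j$ is self-dual by Lemma \ref{clifford}, we have $\chi(\bar x)=\D\chi(x)$.

\section{A Shuffle Formula}

For each orbit $j$, fix a word of the form $(i,ai,\ldots,a^{t-1}i)$ listing its elements. Given $\jj=(j_1,\ldots,j_m)$, put $\theta_\jj=\theta_{j_1}\cdots\theta_{j_m}$. Let $\ii$ be the concatenation of the corresponding words, which we call its \emph{blocks}. Let $\pi$ be the permutation that rotates each block by one step, so that $\pi(a\ii)=\ii$. Crossings inside a block are neutral, so they satisfy the Coxeter relations and $\tau_\pi$ is unambiguous.

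\begin{lemma}\label{character}
For every finitely generated object $M$ of the same weight as $\theta_\jj$,
\[
(\chi(\theta_\jj),M)=\tr(\tau_\pi\sigma,e_\ii M).
\]
In particular $(P_j,L(j))=1$ and $(P_j,P_j)=(1-q^{j\cdot j})\inv$.
\end{lemma}

\begin{proof}
First let $\jj=(j)$. Make $R(j)e_\ii$ an object by setting $\sigma(x)=a(x)\tau_{\pi\inv}$. It is projective, and it is indecomposable because $e_\ii R(j)e_\ii=k[y_1,\ldots,y_t]e_\ii$. The map $x\mapsto x[\ii]$ is a morphism onto $L(j)$. So this object is $P_j$.

It follows that in general $P=P_{j_1}\circ\cdots\circ P_{j_m}$ is $R(\nu)e_\ii$, with the same formula for $\sigma$. The isomorphism $P^\psi\otimes_{R(\nu)}M\to e_\ii M$ given by $x\otimes z\mapsto\psi(x)z$ carries $\sigma\otimes\sigma$ to $\tau_\pi\sigma$. This proves the formula.

On $e_\ii L(j)$ the operator $\tau_\pi\sigma$ fixes $[\ii]$. On $e_\ii P_j$ it permutes the dots cyclically. The monomials that it fixes are the powers of $y_1\cdots y_t$, which has degree $j\cdot j$.
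\end{proof}

\begin{proposition}\label{shuffle}
For finitely generated objects $M\in\cC_\la$ and $N\in\cC_\mu$, and $x\in{}'\f_\F$,
\[
(\chi(x),M\circ N)=\bigl((\chi\otimes\chi)r(x),M\boxtimes N\bigr).
\]
\end{proposition}

\begin{proof}
We may take $x=\theta_\jj$ of weight $\la+\mu$. By \eqref{free},
\[
e_\ii(M\circ N)=\bigoplus_U\tau_U\otimes(e_{\ii_U}M\otimes e_{\ii_{U^c}}N),
\]
where $U$ runs over the sets of positions for which the subword $\ii_U$ has weight $\la$. There is such a decomposition for every word, and $\sigma$ preserves the index $U$.

Place a neutral crossing $\tau_p$ on top of $\tau_U$. If exactly one of $p$ and $p+1$ is in $U$, then $\tau_p\tau_U=\tau_{s_pU}$. Indeed either the product is reduced, or $\tau_U=\tau_p\tau_{s_pU}$ and the two neutral crossings cancel. Otherwise the strands ending at $p$ and $p+1$ start at adjacent positions $l$ and $l+1$, and can be drawn parallel. The neutral crossing slides down them with no error term, so $\tau_p\tau_U=\tau_U\tau_l$. In both cases $\tau_p$ takes the summand indexed by $U$ to the one indexed by $s_pU$.

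Hence $\tau_\pi\sigma$ takes the summand $U$ to the summand $\pi U$, and only the $U$ fixed by $\pi$ contribute to the trace. These are the unions of blocks, so they correspond to subsets $T\subset\{1,\ldots,m\}$. For such a $U$ every crossing of $\tau_\pi$ slides through $\tau_U$. So $\tau_\pi\sigma$ acts on the summand as the tensor product of the operators attached to the subsequences $\jj_T$ and $\jj_{T^c}$. The degree of $\tau_U$ is $d_T=-\sum j_s\cdot j_{s'}$, summed over $s<s'$ with $s\notin T$ and $s'\in T$. Lemma \ref{character} now gives
\[
(\chi(\theta_\jj),M\circ N)=\sum_Tq^{d_T}(\chi(\theta_{\jj_T}),M)(\chi(\theta_{\jj_{T^c}}),N).
\]
By \eqref{twist} we have $r(\theta_\jj)=\sum_Tq^{d_T}\theta_{\jj_T}\otimes\theta_{\jj_{T^c}}$, which finishes the proof.
\end{proof}

\begin{corollary}\label{chi}
The map $\chi$ is an isometry and carries $r$ to the coproduct given by $\Res$. The object $L(j^m)$ is self-dual, and $\chi(\theta_j^{(m)})=[P_j^{(m)}]$.
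\end{corollary}

\begin{proof}
Taking $M$ and $N$ projective in Proposition \ref{shuffle}, and using Lemma \ref{character}, shows that $(\chi(\cdot),\chi(\cdot))$ satisfies \eqref{form}. Taking them simple, and using \eqref{adjoint} and Lemma \ref{clifford}, shows that $\Res\chi(x)=(\chi\otimes\chi)r(x)$.

The coefficient of $\theta_j\otimes\theta_j^{m-1}$ in $r(\theta_j^m)$ is $q_j^{1-m}[m]_{q_j}$. So Proposition \ref{shuffle} gives $(\chi(\theta_j^{(m)}),L(j^m))=1$ by induction on $m$. Since $\D$ fixes $\chi(\theta_j^{(m)})$, the same holds for $\D L(j^m)$ by \eqref{hom}. But $\D L(j^m)$ is a twist of $L(j^m)$, so the two are isomorphic. Then also $(P_j^{(m)},L(j^m))=1$, and the last claim follows because $K_{mj}$ is one dimensional.
\end{proof}

\section{Simple Objects}\label{simples}

For a nonzero object $L\in\cC_\nu$, let $\epsilon_j(L)$ be the largest $m$ with $\Res_{mj,\nu-mj}L\neq0$.

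\begin{lemma}\label{top}
Let $L\in\cC_\nu$ be stable simple, let $j\in J$ and put $m=\epsilon_j(L)$. Then
\[
\Res_{mj,\nu-mj}L\cong L(j^m)\boxtimes X
\]
with $X$ stable simple, and $L$ is determined up to isomorphism by $j$, $m$ and $X$. If a word of $L$ begins with a letter of $j$, then $m>0$.
\end{lemma}

\begin{proof}
Among the $\mu\in\N I$ supported on $j$ with $e_{\mu,\nu-\mu}L\neq0$, choose one of greatest height. Put $e=e_{\mu,\nu-\mu}$, and let $Y$ be a simple $R(\mu)\otimes R(\nu-\mu)$-submodule of $eL$. As a module, $L$ is a quotient of $\Ind Y$.

Each word of $Y$ has the form $\mathbf{u}\mathbf{v}$, where $\mathbf{u}$ has weight $\mu$ and, by maximality, $\mathbf{v}$ does not begin with a letter of $j$. In a shuffle of $\mathbf{u}$ and $\mathbf{v}$, the longest prefix with letters in $j$ is a prefix of $\mathbf{u}$. It is all of $\mathbf{u}$ only for the trivial shuffle. By \eqref{free} this has two consequences. First, $e\Ind Y=Y$, so $eL=Y$. Second, if $\mu'$ is supported on $j$ and $e_{\mu',\nu-\mu'}L\neq0$, then $\mu-\mu'\in\N I$.

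Because of $\sigma$, we may take $\mu'=a\mu$. Hence $a\mu=\mu$, and so $\mu=mj$. This proves the last assertion. It also shows that $Y=\Res_{mj,\nu-mj}L$ is a stable simple object, so it has the stated form.

A submodule of $\Ind Y$ that is not killed by $e$ contains $Y$, and so is everything. Therefore $\Ind Y$ has a unique maximal submodule. The map $\Ind Y\to L$ is a morphism in $\cC_\nu$, so the object $L$ is the quotient of $\Ind Y$ by this submodule.
\end{proof}

\begin{corollary}
Every stable simple object $L\in\cC_\nu$ has a self-dual twist.
\end{corollary}

\begin{proof}
This is clear for $\nu=0$. Otherwise choose $j$ with $\epsilon_j(L)>0$. By induction on $|\nu|$, we can twist $L$ so that $X$ is self-dual. Since $\D$ commutes with $\Res$ and fixes $L(j^m)$, the objects $L$ and $\D L$ have the same $m$ and $X$. So they are isomorphic.
\end{proof}

Choose a set $\cB$ of self-dual representatives for the stable simple objects of all weights. By Lemma \ref{clifford}, the $P_L$ for $L\in\cB$ are self-dual, and $\{[P_L]\}$ and $\{[L]\}$ are dual bases of $K(\cP)$ and $K(\cL)$. A twist of $L$ or $P_L$ by $q^d\zeta^s$ is self-dual only if $q^d\zeta^s=\pm1$. So $\kk$ and $\kk^*$ are the $A[q,q\inv]$-spans of these dual bases.

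\begin{proposition}\label{generate}
If $L\in\cB$ and $\epsilon_j(L)>0$, then $[P_L]\in\sum_{m\geq1}[P_j^{(m)}]\,\kk$. The $[P_j^{(m)}]$ generate $\kk$ as an $A[q,q\inv]$-algebra, and $\chi$ is surjective.
\end{proposition}

\begin{proof}
Take $m$ and $X$ from Lemma \ref{top}. Then $X$ is self-dual because $L$ is, so $[P_j^{(m)}][P_X]\in\kk$. By \eqref{adjoint}, the coefficient of $[P_{L'}]$ in this product is
\[
(P_j^{(m)}\boxtimes P_X,\Res_{mj,\nu-mj}L').
\]
This vanishes if $\epsilon_j(L')<m$. If $\epsilon_j(L')=m$, it equals $(P_X,X')$, where $X'$ is attached to $L'$ by Lemma \ref{top}. That is zero unless $X'$ is a twist of $X$. In the latter case $L'$ is a twist of $L$, so $L'=L$ and the coefficient is $1$. Therefore
\[
[P_j^{(m)}][P_X]\in[P_L]+\sum_{\epsilon_j(L')>m}A[q,q\inv]\,[P_{L'}].
\]
The first claim follows by descending induction on $m$ in each weight. Every $L$ of nonzero weight has $\epsilon_j(L)>0$ for some $j$, so the other claims follow by induction on the height.
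\end{proof}

The next lemma is where the leading coefficients of the $Q_{ii'}$ matter.

\begin{lemma}\label{long}
Fix $\nu\in\N J$ and $j\in J$. For all large $s$, every nonzero $R(\nu+sj)$-module $M$ has a word beginning with a letter of $j$.
\end{lemma}

\begin{proof}
Fix $i\in j$ and suppose that no word of $M$ begins with $i$. Choose a word $\ii$ of $M$ for which the sum of the positions of the letters $i$ is least. Each maximal run of $i$'s in $\ii$ follows a letter $i'\neq i$, say in position $p$. We claim that the run has length at most $d=-c_{ii'}$. Since $c_{ii'}=0$ for the other letters $i'$ of $j$, the claim gives $s\leq-\sum_{i'\notin j}c_{ii'}\nu_{i'}$, which proves the lemma.

Let $\mathfrak a$ be the ideal of polynomials in the dots that kill $V=e_\ii M$. By minimality $\tau_pV=0$, so the formula for $\tau_p^2$ gives $Q_{ii'}(y_{p+1},y_p)\in\mathfrak a$. If $i_l=i_{l+1}$, then $\partial_l\mathfrak a\subset\mathfrak a$. To see this, note that on $V$ we have $\tau_l^2=0$ and $1=\tau_ly_{l+1}-y_l\tau_l$. So for $g\in\mathfrak a$ we get $\partial_l(g)\tau_l=\tau_lg\tau_l=0$ on $V$, and then
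\[
\partial_l(g)=\partial_l(g)\tau_ly_{l+1}-y_l\partial_l(g)\tau_l=0\quad\text{on }V.
\]
If the run were longer than $d$, then $\mathfrak a$ would contain $\partial_{p+d}\cdots\partial_{p+1}Q_{ii'}(y_{p+1},y_p)$. This is the $d$-th divided difference of a polynomial of degree $d$ in $y_{p+1}$. Up to sign it is the leading coefficient, which is a nonzero scalar. That contradicts $V\neq0$.
\end{proof}

From now on we write $\theta_j$ also for its image in $K$. Lemmas \ref{top} and \ref{long} and Proposition \ref{generate} together give
\begin{equation}\label{stable}
K_{\nu+sj}=\theta_jK_{\nu+(s-1)j}\qquad\text{for all large }s.
\end{equation}

\section{Nondegeneracy}

By Corollary \ref{chi} and Proposition \ref{generate}, $K$ is a quotient of ${}'\f_\F$ to which $r$ and the bilinear form descend. This section uses only that fact and \eqref{stable}. Put $v=q\inv$, and write $r(x)=\sum x'\otimes x''$ with homogeneous factors.

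\begin{lemma}\label{positive}
Let $\nu=\sum_j\nu_jj\neq0$. If a nonzero $x\in K_\nu$ satisfies $r(x)=x\otimes1+1\otimes x$, then $\nu\cdot\nu=\sum_j\nu_j\,j\cdot j$. In particular $\nu\cdot\nu>0$.
\end{lemma}

\begin{proof}
Define the antipode $S\colon K\to K$ recursively by $S(1)=1$ and $\sum S(z')z''=0$ for $z$ of nonzero weight. Applying this definition to $\theta_jz$ gives
\[
\sum\bigl(S(\theta_jz')+v^{j\cdot\wt(z')}S(z')\theta_j\bigr)z''=0.
\]
Hence $S(\theta_jz)=-v^{j\cdot\wt(z)}S(z)\theta_j$ by induction on the weight of $z$, since the inductive hypothesis kills every term except the one coming from $z\otimes 1$. So on monomials of weight $\nu$,
\[
S(\theta_{j_1}\cdots\theta_{j_m})=(-1)^mv^N\theta_{j_m}\cdots\theta_{j_1},\qquad 2N=\nu\cdot\nu-\sum_j\nu_j\,j\cdot j.
\]
Thus $S^2$ acts on $K_\nu$ by $v^{2N}$. But $S(x)=-x$, so $N=0$.
\end{proof}

Fix $j$ and put $\theta=\theta_j$, which spans $K_j$ and is nonzero. Let $\theta\otimes\ell(x)$ and $\rho(x)\otimes\theta$ be the components of $r(x)$ in $K_j\otimes K$ and $K\otimes K_j$. By \eqref{twist},
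\[
\ell(xz)=\ell(x)z+v^{j\cdot\wt(x)}x\ell(z),\qquad\rho(xz)=v^{j\cdot\wt(z)}\rho(x)z+x\rho(z).
\]

\begin{lemma}\label{negative}
If a nonzero $x\in K_\nu$ satisfies $\ell(x)=\rho(x)=0$, then $\nu\cdot j\leq0$.
\end{lemma}

\begin{proof}
The map $\rho\colon K\to K$ is surjective. Indeed $\rho(z\theta^{s+1})$ is a nonzero multiple of $z\theta^s$ plus a multiple of $\rho(z)\theta^{s+1}$, so every $z\theta^s$ lies in the image by induction on the weight of $z$. For large $s$, \eqref{stable} gives $\dim K_{\nu+sj}\leq\dim K_{\nu+(s-1)j}$. So $\rho$ is injective on $K_{\nu+sj}$ for large $s$.

Put $b_s=j\cdot(\nu+sj)$, and define $x_s\in K_{\nu+sj}$ by
\[
x_0=x,\qquad x_{s+1}=\theta x_s-v^{b_s}x_s\theta.
\]
The product rules give
\begin{align*}
\rho(x_{s+1})&=\theta\rho(x_s)-v^{b_{s+1}}\rho(x_s)\theta,\\
\ell(x_{s+1})&=(1-v^{2b_s})x_s+v^{j\cdot j}\bigl(\theta\ell(x_s)-v^{b_{s-1}}\ell(x_s)\theta\bigr).
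\end{align*}
By induction $\rho(x_s)=0$ and $\ell(x_{s+1})=\kappa_{s+1}x_s$, where
\[
\kappa_0=0,\qquad\kappa_{s+1}=1-v^{2b_s}+v^{j\cdot j}\kappa_s.
\]
Suppose that $\nu\cdot j>0$. Then every $b_s$ with $s\geq 0$ is positive, so $\kappa_{s+1}\in1+v\Z[v]$ is nonzero. Hence every $x_s$ is a nonzero element of $\ker\rho$. This contradicts the first paragraph.
\end{proof}

\begin{theorem}\label{nondegenerate}
The bilinear form on $K$ is nondegenerate.
\end{theorem}

\begin{proof}
Otherwise choose a nonzero $x\in K_\nu$ in the radical, with $|\nu|$ least. By \eqref{form}, $\nu$ is neither $0$ nor an element of $J$. If $\nu=\la+\mu$ with $\la$ and $\mu$ nonzero, then the form on $K_\la\otimes K_\mu$ is nondegenerate, while $(r(x),z\otimes z')=(x,zz')=0$. Hence $r(x)=x\otimes1+1\otimes x$.

Lemma \ref{positive} now gives $\nu\cdot\nu>0$. Lemma \ref{negative} applies for every $j$, and gives $\nu\cdot\nu=\sum_j\nu_j\,\nu\cdot j\leq0$. This is a contradiction.
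\end{proof}

\section{Proof of the Main Theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{projiso}]
The map $\chi$ is a surjective isometry onto a space with a nondegenerate form. So its kernel is the radical of $\langle\cdot,\cdot\rangle$, and it induces an isomorphism $\f_{\Q(q)}\otimes_{\Q(q)}\F\to K$.

Since $A$ is a free $\Z$-module, $\f\otimes A$ embeds in the source as the $A[q,q\inv]$-subalgebra generated by the $\theta_j^{(m)}$. By Corollary \ref{chi} and Proposition \ref{generate}, this subalgebra maps onto $\kk$. Let $\gamma$ be the restriction of the isomorphism to it. Properties (2) and (4) were noted when $\chi$ was defined, and (1), (3) and (5) are Corollary \ref{chi}. Uniqueness follows from (1) and (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{simiso}]
Property (5) defines $\gamma^*$ and shows that it is unique. The modules $\kk$ and $\kk^*$ have dual bases. Since $A$ is free of finite rank over $\Z$, the graded dual of $\f\otimes A$ is $\f^*\otimes A$. So $\gamma^*$ is an isomorphism. Property (1) is the identity $(P_j,L(j))=1$ of Lemma \ref{character}.

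By \eqref{adjoint}, the product and coproduct of $K(\cL)$ are the transposes of the coproduct and product of $K(\cP)$. The latter preserve $\kk$, so the former preserve $\kk^*$, and (2) and (3) follow from Theorem \ref{projiso}. Finally, \eqref{hom} gives $(\gamma(x),\D z)=\overline{(\gamma(\bar x),z)}$, which is (4).
\end{proof}

\begin{remark}
The same proofs work with $\Z[\zeta]$ in place of $A$, and identify all of $K(\cP)$ with $\f\otimes\Z[\zeta]$. When $a$ is the identity, they prove the categorification theorem of \cite{KL1,KL2} over $k$ without appeal to the quantum Gabber--Kac theorem.
\end{remark}

\end{document}
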